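\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A $T(1)$ theorem for Lions' maximal regularity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\LL=\partial_t-{\rm div}(A(x,t)\nabla_x)$ be uniformly parabolic on $\Omega\times(0,\tau)$, with real coefficients that are only bounded and measurable in both variables. It is known that $\LL$ may fail to have maximal regularity. We give a criterion for it which involves no smoothness of $A$. For $1<q<\infty$, the estimate
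\[
\|\partial_t u\|_{L^q}\le C\|\LL u\|_{L^{q,1}},\qquad u(0)=0,
\]
holds for all right-hand sides if and only if it holds when $\LL u$ is the indicator function of a parabolic cube. It is also equivalent to a Caccioppoli inequality for the time derivative of the solutions of $\LL h=0$. These conditions imply maximal regularity in $L^p(0,\tau,L^r(\Omega))$ for all $p,r\in(1,q)$, and an example shows that $p=r=q$ cannot be included. The proof combines the square root estimate for $\LL$ with a contact argument in caloric coordinates.
\end{abstract}

\section{Introduction and the main results}

Let $A(x,t)$ be a $d\times d$ matrix with real measurable entries such that, for some $\kappa>0$,
\begin{equation}\label{ell}
A(x,t)\xi\cdot\xi\ge\kappa|\xi|^2,\qquad |A(x,t)\xi|\le\kappa^{-1}|\xi|
\end{equation}
for all $\xi\in\RR^d$ and $(x,t)\in\RR^{d+1}$. Symmetry is not assumed. We write $\partial=\frac{\partial}{\partial t}$, $\nabla=\nabla_x$, $L(t)=-{\rm div}(A(\cdot,t)\nabla)$ and $\LL=\partial+L$. The domain of the square root of $\LL$ is the same for all $A$. This is the following theorem of P.~Auscher, M.~Egert and K.~Nystr\"om \cite{AEN}, which also holds for complex entries.

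\begin{theorem}\label{thm-AEN}
The operator $\LL$ is maximal accretive on $L^2(\RR^{d+1})$, its square root has domain $H^{\frac12}(\RR,L^2(\RR^d))\cap L^2(\RR,H^1(\RR^d))$, and on this space
\[
\|\sqrt{\LL}\,u\|_2\approx\|\nabla u\|_2+\||\partial|^{1/2}u\|_2,
\]
with constants depending only on $d$ and $\kappa$.
\end{theorem}

This paper is about the domain of $\LL$ itself. Let $\Omega\subset\RR^d$ be open, $0<\tau<\infty$, $D=\Omega\times(0,\tau)$, and consider
\begin{equation}\label{P}\tag{P}
\partial u(t)+L(t)u(t)=f(t),\quad t\in(0,\tau),\qquad u(0)=0.
\end{equation}
The problem of maximal regularity, which goes back to J.L.~Lions \cite{Lions}, is whether $\partial u\in L^2(D)$ for every $f\in L^2(D)$; see the survey \cite{ADF}. E.M.~Ouhabaz \cite{Ouh} derived from this property a square root estimate on domains. He recalled that Lions' problem was open for measurable coefficients, and he named maximal regularity in $L^r(\Omega)$, $r\neq2$, as the first obstacle to a theory on $L^p(0,\tau,L^r(\Omega))$.

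The answer to Lions' question is positive if $A$ does not depend on $t$ \cite{dS}, or has somewhat more than half a derivative in $t$ in one of several senses \cite{OS,HO,AE,DZ,AO}. It is also positive for symmetric forms of bounded variation \cite{Dier}, and on $\RR^d$ when $A$ is Lipschitz in $x$ \cite{Kry}. For results in $L^r(\Omega)$ see \cite{Fa2}. In general the answer is negative. After the abstract example of S.~Fackler \cite{Fa1}, this was shown for operators in divergence form by S.~Bechtel, C.~Mooney and M.~Veraar \cite{BMV}, and by L.~Niebel \cite{Nie} for a real scalar coefficient which is $C^{\frac12}$ in time. The question that remains is which operators have maximal regularity. To our knowledge, no necessary and sufficient condition has been given for measurable coefficients. We first describe the setting in which we give one.

The boundary condition is determined by the form domain $V$. We take $V=H^1_0(\Omega)$, where $\Omega$ is any open set such that, for some $C,\alpha>0$,
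\begin{equation}\label{por}
\big|\{y\in B(x,r):\ {\rm dist}(y,\partial\Omega)<\delta r\}\big|\le C\delta^\alpha r^d,\qquad x\in\RR^d,\quad r,\delta\in(0,1].
\end{equation}
This allows $\RR^d$, bounded Lipschitz domains and many fractal domains. If $\Omega$ is a bounded Lipschitz domain we also allow $V=H^1(\Omega)$. The variational solution of \eqref{P} is given by a kernel,
\[
u(z)=G_\Omega f(z)=\int_D\Gamma_\Omega(z,w)f(w)\,dw,\qquad z=(x,t),\quad w=(y,s),
\]
and this formula defines a bounded operator on each space $L^p(0,\tau,L^r(\Omega))$. We say that \eqref{P} has maximal regularity in such a space if $\partial G_\Omega$ is bounded on it. Then $Lu=f-\partial u$ lies in the same space.

Let $\rho(z,w)=\max(|x-y|_\infty,|t-s|^{1/2})$. A \emph{cube} $Q$ is a ball for this distance. Its radius is $\ell(Q)$, its centre is $z_Q=(x_Q,t_Q)$, and $\lambda Q$ is the concentric cube of radius $\lambda\ell(Q)$. Functions given on $D$ are extended by zero, and we put
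\[
\av{g}_{q,Q}=\Big(\frac1{|Q|}\int_Q|g|^q\Big)^{1/q},\qquad \av{g}_Q=\av{g}_{1,Q}.
\]
We call $Q$ \emph{admissible} if $\ell(Q)\le1$ and $2Q\subset\{t>0\}$. Such a cube may meet $\partial\Omega\times\RR$ and $\{t=\tau\}$. A \emph{local solution} in $Q$ is a weak solution of $\LL h=0$ in $Q\cap D$ which satisfies the boundary condition. This means that, for every $\chi\in C_c^\infty(Q)$, we have $\chi h\in L^2(0,\tau,V)$ and $\int_D(A\nabla h\cdot\nabla\phi-h\,\partial\phi)=0$ for all $\phi\in\chi\, C^1_c((0,\tau),V)$.

\medskip
The main result is the following.

\begin{theorem}\label{thm1}
Suppose \eqref{ell}, let $\Omega$ and $V$ be as above, and let $q\in(1,\infty)$. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] There is $C$ such that $\|\partial G_\Omega\one_Q\|_{L^q(D)}\le C|Q|^{1/q}$ for every cube $Q\subset D$.
\item[(ii)] There is $C$ such that, for every admissible cube $Q$ and every local solution $h$ in $2Q$,
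\[
\av{\partial h}_{q,Q}\le C\,\ell(Q)^{-2}\av{h}_{2Q}.
\]
\item[(iii)] There is $C$ such that $\av{\partial\Gamma_\Omega(\cdot,w)}_{q,Q}\le C\ell(Q)^{-d-2}$ for every admissible cube $Q$ and a.e.\ $w\in D\setminus2Q$.
\item[(iv)] The operator $\partial G_\Omega$ is bounded from the Lorentz space $L^{q,1}(D)$ to $L^q(D)$.
\end{enumerate}
\end{theorem}

Derivatives are taken in the sense of distributions, and each assertion includes the statement that they are functions. For $q=2$, the theorem says that Lions' estimate holds for the indicator functions of all measurable sets once it holds for those of cubes. Below the exponent $q$ we obtain maximal regularity in all mixed norms.

\begin{theorem}\label{thm2}
If the assertions of Theorem \ref{thm1} hold for some $q$, then \eqref{P} has maximal regularity in $L^p(0,\tau,L^r(\Omega))$ for all $p,r\in(1,q)$, and $\partial G_\Omega$ is of weak type $(1,1)$.
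\end{theorem}

So Lions' question has a positive answer for a given $A$ if (i) holds for some $q>2$, and only if it holds for $q=2$. The exponents for which (i) holds and the exponents $q$ of maximal regularity in $L^q(D)$ form two intervals with the same interior. In particular, the bound $|\partial\Gamma_\Omega(z,w)|\le C\rho(z,w)^{-d-2}$ alone implies maximal regularity for all $p,r\in(1,\infty)$. Our last result shows that the two intervals can differ at the endpoint. Hence the Lorentz space in (iv) cannot be replaced by $L^q(D)$.

\begin{theorem}\label{thm3}
Let $\Omega=\RR$ and $\tau=1$. There is a smooth coefficient $a(x,t)$, as close to $1$ in $L^\infty$ as we wish, for which (i)--(iv) hold with $q=2$ but \eqref{P} does not have maximal regularity in $L^2(D)$.
\end{theorem}

Assertion (i) is a testing condition in the spirit of the $T(1)$ theorem of G.~David and J.L.~Journ\'e \cite{DJ}. That theorem does not apply here: the kernel $\partial\Gamma_\Omega(z,w)$ need not be continuous, or even locally bounded, in $z$. Conditions like (ii) and (iii) appear in the $L^p$-theory of Riesz transforms \cite{ACDH,Shen} and in the sparse bounds of \cite{BFP}. Those results, and the parabolic ones in \cite{BEK}, extrapolate from a known estimate on $L^2$. Here no estimate is known on any $L^p$, and the main task is to produce one.

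We do this by reversing the direction taken in \cite{Ouh}: maximal regularity will be deduced from the square root estimate. Theorem \ref{thm-AEN} provides, on each cube, $d$ solutions $X=(X_1,\dots,X_d)$ which serve as coordinates on long ranges of smaller scales. For $f\ge0$ we then touch the solution $u$ from below by functions $\xi\cdot X+c+Kt-\Psi$, where $\Psi$ is one more solution. At distance $r$ in the past of a contact point, $u$ differs from the touching function by $O(r^2)$ on average, and (ii) controls the time derivative of the touching function. Because $X$ is a system of coordinates, there are many contact points. Iteration gives a sparse bound for $\partial G_\Omega$.

The contact argument is modelled on the Aleksandrov--Bakelman--Pucci method for equations in non-divergence form \cite{Tso,Caf}. Second order regularity in caloric coordinates was found by H.~Owhadi and L.~Zhang \cite{OZ} under a Cordes type condition, which we do not need. The link between square roots and Carleson measures is classical \cite{AT}, and our iteration is related to the extrapolation of Carleson measures in \cite{AHLT}. The contact argument rests on Gaussian lower bounds, and we have no result for complex coefficients.

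\medskip
We write $a\lesssim b$ for $a\le Cb$, where $C$ may depend on $d$, $\kappa$, $\Omega$, $\tau$, the exponents and the constant in the assertion being assumed. We put $N=d+2$. The dyadic cubes of generation $k$ form the standard tiling of $\RR^{d+1}$ by half-open cubes of radius $2^{-k}$. Each has $2^N$ children, and $3R\subset3Q$ if $R$ is a child of $Q$. Finally, $M$ is the uncentred maximal operator over cubes and $M_sg=(M|g|^s)^{1/s}$.

\section{Proof of Theorem \ref{thm1}}

We begin with the classical facts that will be used. Let $\Gamma$ be the fundamental solution of $\LL$ on $\RR^{d+1}$ and $G$ the operator with kernel $\Gamma$. (If $A$ is only given on $D$, extend it by the identity.) By \cite{Ar}, $\Gamma(z,w)=0$ for $t\le s$, and for $t>s$
\begin{equation}\label{gauss}
c\,(t-s)^{-\frac d2}e^{-C\frac{|x-y|^2}{t-s}}\le\Gamma(z,w)\le C(t-s)^{-\frac d2}e^{-c\frac{|x-y|^2}{t-s}}.
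\end{equation}
The integrals of $\Gamma$ in $x$ and in $y$ equal $1$, and Duhamel's formula holds for weak solutions of polynomial growth with bounded right-hand side. The kernel $\Gamma_\Omega$ is non-negative, satisfies the upper bound in \eqref{gauss} on $D\times D$, and its integrals in $x$ and in $y$ are at most $1$ (see \cite{Ar,Dan}). Hence, for every cube $Q$,
\begin{equation}\label{L1}
\int_Q|Gg|+\int_Q|G_\Omega g|\lesssim\ell(Q)^2\|g\|_1 .
\end{equation}
For $\mu>0$ the operator $\mu(\mu+\LL)^{-1}$ has kernel $\mu e^{-\mu(t-s)}\Gamma(z,w)$, and \eqref{gauss} gives
\begin{equation}\label{tail}
\int_{\rho(z,w)\ge\sigma}\mu e^{-\mu(t-s)}\Gamma(z,w)\,dw\lesssim e^{-c\sigma\sqrt\mu},\qquad\sigma\ge0 .
\end{equation}
The same holds for the integral in $z$, and with $\Gamma_\Omega$ in place of $\Gamma$.

If $Q$ is admissible, $\mu\ge0$, and $h$ solves $\LL h+\mu h=0$ in $2Q\cap D$ with the boundary condition, the inequalities of Caccioppoli and Moser \cite{Mos,LSU} give
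\begin{equation}\label{moser}
\sup_Q|h|+\ell(Q)\av{\nabla h}_{2,Q}+\ell(Q)\sqrt\mu\,\av{h}_{2,Q}\lesssim\av{h}_{2Q},
\end{equation}
uniformly in $\mu$. They hold up to the lateral boundary, because $V$ is stable under truncation and cut-off and satisfies the Sobolev inequality. They also hold for the equation on $\RR^{d+1}$, in any cube. Finally, decreasing $\alpha\le1$ in \eqref{por} if necessary, we have Nash's estimate \cite{LSU}: if $2Q\subset D$, then
\begin{equation}\label{nash}
|v(z)-v(z')|\lesssim\Big(\frac{\rho(z,z')}{\ell(Q)}\Big)^\alpha\sup_{2Q}\big(|v|+\ell(Q)^2|\LL v|\big),\qquad z,z'\in Q.
\end{equation}
All these estimates, and \eqref{por}, keep their constants when a cube of radius at most $1$ is enlarged to a fixed size by a parabolic dilation.

\medskip
The first lemma shows that the functions in (i) generate all local solutions.

\begin{lemma}\label{lem1}
Let $Q$ be admissible and let $h$ be a local solution in $2Q$. There are cubes $R_i\subset D\cap(2Q\setminus\frac54Q)$ and numbers $c_i$ such that
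\[
h=\sum_ic_i\,G_\Omega\one_{R_i}\ \text{ on }Q\cap D,\qquad\sum_i|c_i|\lesssim\ell(Q)^{-2}\av{h}_{2Q}.
\]
\end{lemma}

\begin{proof}
We may assume $\ell(Q)=1$. We claim that there is a constant $C_0$ with the following property. Let $\frac54\le\lambda'<\lambda\le\frac32$, let $0<\varepsilon<1$, and let $h$ be an integrable local solution in $\lambda Q$. Then there is a finite sum $f=\sum c_R\one_R$, over cubes $R\subset D\cap(\lambda Q\setminus\lambda'Q)$, such that
\begin{equation}\label{step}
\|h-G_\Omega f\|_{L^1(\lambda'Q)}\le\varepsilon\|h\|_{L^1(\lambda Q)},\qquad
\sum|c_R|\lesssim\big(\varepsilon(\lambda-\lambda')\big)^{-C_0}\|h\|_{L^1(\lambda Q)}.
\end{equation}
Since $h-G_\Omega f$ is a local solution in $\lambda'Q$, the claim can be iterated with $\lambda_j=\frac54+2^{-j-2}$ and $\varepsilon=2^{-C_0-1}$. The remainders tend to zero in $L^1(Q)$, and the absolute values of the coefficients of step $j$ have sum $\lesssim2^{-j}\av{h}_{2Q}$. This gives the lemma.

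To prove the claim, let $\|h\|_{L^1(\lambda Q)}=1$, $\sigma=(\lambda-\lambda')/4$ and $Q^i=(\lambda'+i\sigma)Q$. By \eqref{moser}, $|h|\lesssim\sigma^{-N}$ on $Q^3$. Take $\chi\in C_c^\infty(Q^2)$ with $0\le\chi\le1$, equal to $1$ on $Q^1$ and $C/\sigma$-Lipschitz for $\rho$. For $\mu\ge\sigma^{-2}$ let $v$ solve $\LL v+\mu v=\mu\chi h$ on $D$ with $v(0)=0$, and put $g=\chi h-v$. Then $|v|+|g|\lesssim\sigma^{-N}$ and
\begin{equation}\label{split}
h=g+G_\Omega(\mu g)\quad\text{on }Q^0\cap D.
\end{equation}
In $Q^1\cap D$ we have $\LL g+\mu g=0$. By \eqref{moser}, $\sup_P|g|\lesssim(\ell(P)^2\mu)^{-1/2}\sup_{4P}|g|$ whenever $4P\subset Q^1$. Three applications give $|g|\lesssim\sigma^{-N}(\sigma^2\mu)^{-3/2}$ on $Q^0$. Outside $Q^3$ we have $g=-v$, and by \eqref{tail} the $L^1$-norm of $g$ there is $\lesssim e^{-c\sigma\sqrt\mu}$. Thus, with $U=D\cap(Q^3\setminus Q^0)$,
\[
\|\mu g\|_{L^1(D\setminus U)}\lesssim\sigma^{-N-3}\mu^{-1/2}.
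\]

Let $0<\delta\le\frac14\mu^{-1/2}$. From a tiling by cubes of radius $\delta^2$, keep those $R\subset U$ whose distance to $\partial D$ is at least $2\delta$. By \eqref{por} they cover $U$ up to a set of measure $\lesssim\delta^\alpha$. By \eqref{nash}, applied to $v$ and $h$ on cubes of radius $\delta$, the oscillation of $g$ on each of them is $\lesssim\sigma^{-N}\delta^\alpha$. Taking $c_R=\mu g(z_R)$, we get
\[
\|\mu g-f\|_{L^1(D)}\lesssim\sigma^{-N}\big(\sigma^{-3}\mu^{-1/2}+\mu\delta^\alpha\big),\qquad\sum|c_R|\lesssim\mu\sigma^{-N}\delta^{-2N}.
\]
Choose first $\mu$ and then $1/\delta$ to be large fixed powers of $C/(\varepsilon\sigma)$. Then \eqref{step} follows from \eqref{split} and \eqref{L1}.
\end{proof}

Next we construct the coordinates. A \emph{tree with top $Q$} is a finite family $S$ of dyadic subcubes of $Q$ which contains $Q$ and the parent of each of its other members. Its \emph{leaves} are the dyadic cubes not in $S$ whose parent is in $S$. They form a partition of $Q$.

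For a cube $R$ let $R^-=R-(0,4\ell(R)^2)$, so that $R^-\subset3R$. Fix $c_0>0$, depending only on $d$, such that the mean of $|\xi\cdot x+c|$ over $[-1,1]^d$ is at least $2c_0|\xi|$ for all $\xi\in\RR^d$ and $c\in\RR$. We say that $R$ is \emph{good} for a map $X:\RR^{d+1}\to\RR^d$ if
\begin{equation}\label{good}
\av{\xi\cdot X+c}_{R^-}\ge c_0|\xi|\,\ell(R)\qquad\text{for all }\xi\in\RR^d,\ c\in\RR,
\end{equation}
and \emph{bad} otherwise. The following lemma holds for every $A$ satisfying \eqref{ell}. It is the only place where Theorem \ref{thm-AEN} is used.

\begin{lemma}\label{lem2}
For each dyadic cube $Q$ there is a continuous map $X_Q:\RR^{d+1}\to\RR^d$ with
\begin{equation}\label{X}
|X_Q-x|\lesssim\ell(Q),\qquad|\LL X_Q|\lesssim\ell(Q)^{-1},\qquad\LL X_Q=0\ \text{ in }3Q,
\end{equation}
and these maps have the following property. For every $\eta>0$ there are numbers $a_P\ge0$, indexed by the dyadic cubes, such that for every dyadic $Q$
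\begin{equation}\label{carl}
\sum_{P\subset Q}a_P\le C_\eta|Q|,
\end{equation}
and for every tree $S$ with top $Q$
\begin{equation}\label{bad}
\Big|\bigcup\{R\in S:\ R\text{ is bad for }X_Q\}\Big|\le\eta|Q|+\sum_{P\in S}a_P.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a Carleson measure.} Let $J_k=(1+4^{-k}\LL)^{-1}$ on $\RR^{d+1}$. Through its kernel, $J_k$ acts on functions of polynomial growth, and $J_k1=1$. Put
\[
\gamma_k=2^k(J_kx-x).
\]
By \eqref{tail}, $|\gamma_k|\lesssim1$.

Let $\psi(\zeta)=\sqrt\zeta/(1+\zeta)$. The function $\sum_k|\psi(4^{-k}\zeta)|$ is bounded on the right half-plane. Since $\LL$ is maximal accretive, the finite sums $\sum\pm\psi(4^{-k}\LL)$ are uniformly bounded on $L^2$. Averaging over the signs, for $\LL$ and for its adjoint, we obtain
\begin{equation}\label{sq}
\sum_k\|\psi(4^{-k}\LL)g\|_2^2\lesssim\|g\|_2^2,\qquad\Big\|\sum_k\psi(4^{-k}\LL)g_k\Big\|_2^2\lesssim\sum_k\|g_k\|_2^2.
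\end{equation}
Given any cube $Q$, let $\phi=(x-x_Q)\chi$, where $\chi$ is a standard cut-off supported in $3Q$ and equal to $1$ on $2Q$. If $2^{-k}\le\ell(Q)$, then by \eqref{tail} we have on $Q$
\[
\gamma_k=2^k(J_k-1)\phi+O(e^{-c2^k\ell(Q)})=-\psi(4^{-k}\LL)\sqrt\LL\,\phi+O(e^{-c2^k\ell(Q)}).
\]
Theorem \ref{thm-AEN} gives $\|\sqrt\LL\,\phi\|_2^2\lesssim|Q|$. Hence
\begin{equation}\label{gam}
\sum_{2^{-k}\le\ell(Q)}\int_Q|\gamma_k|^2\lesssim|Q|.
\end{equation}
We define, for $P$ of generation $k$,
\[
a_P=C_1\sum_{i=0}^m\int_{2bP}|\gamma_{k+i}|^2 .
\]
The integer $m$ and the constants $b\ge2^{m+4}$ and $C_1$ will be chosen below. Whatever their values, \eqref{carl} follows from \eqref{gam}.

\emph{Step 2: the coordinates.} By a dyadic dilation we may assume $\ell(Q)=1$. Put
\[
X=X_Q=J_0x+G(\gamma_0\one_{3Q}).
\]
Since $\LL J_0x=-\gamma_0$, this map satisfies \eqref{X}. The resolvent identity gives $J_kx-J_{k+1}x=\frac342^{-k}J_{k+1}\gamma_k$, and so
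\[
X=x+G(\gamma_0\one_{3Q})+\frac34\sum_{k\ge0}2^{-k}J_{k+1}\gamma_k
\]
with uniform convergence.

Let $S$ be a tree with top $Q$. For $k\ge0$ let $U_k$ be the union of the cubes of $S$ of generation $\max(k-m,0)$. These sets decrease, $U_0=Q$, and they are empty for large $k$. Put $\beta_k(z)=2^k\rho(z,U_k)$, with $\beta_k=\infty$ if $U_k$ is empty. Then
\begin{equation}\label{beta}
\beta_{k+1}\ge2\beta_k,\qquad\beta_0=\rho(\cdot,Q).
\end{equation}
We write $X=x+Y+\sum_{k\ge0}Y_k$, where
\[
Y=G(\gamma_0\one_{3Q})+\frac34\sum_{k\ge0}2^{-k}J_{k+1}\big(\gamma_k\one_{\{\beta_k\le b\}}\big),\qquad
Y_k=\frac342^{-k}J_{k+1}\big(\gamma_k\one_{\{\beta_k>b\}}\big).
\]
The sum defining $Y$ is finite, and $|Y_k|\lesssim2^{-k}$. Let
\[
F=|\nabla Y|+\sum_{k\ge0}|\nabla Y_k|\,\one_{\{\beta_k\le3\cdot2^m\}}.
\]

Suppose that $R\in S$ has generation $j$. For $k\le j+m$ we have $R\subset U_k$, so $\beta_k\le3\cdot2^m$ on $3R$. Therefore, on $3R$, the map $X-x$ is the sum of $Y+\sum_{k\le j+m}Y_k$, whose gradient is bounded by $F$, and of a term of size $O(2^{-j-m})$. Poincar\'e's inequality on each time slice of $R^-$ yields
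\[
\av{\xi\cdot X+c}_{R^-}\ge|\xi|\,\ell(R)\big(2c_0-C\av{F}_{3R}-C2^{-m}\big).
\]
We fix $m$ so that $C2^{-m}\le c_0/2$. Then $\av{F}_{3R}\gtrsim1$ for every bad $R\in S$. By the weak type $(1,1)$ of $M$, the left-hand side of \eqref{bad} is $\lesssim\int_{3Q}F$.

\emph{Step 3: the estimate of $F$.} We treat the first term of $Y$ by the energy inequality, noting that $3Q\subset\{\beta_0\le b\}$. For the sum we use Theorem \ref{thm-AEN}, the identity $2^{-k}\sqrt\LL J_{k+1}=2\psi(4^{-k-1}\LL)$ and \eqref{sq}. This gives
\begin{equation}\label{near}
\|\nabla Y\|_2^2\lesssim\sum_{k\ge0}\int_{\{\beta_k\le b\}}|\gamma_k|^2\le C_1^{-1}\sum_{P\in S}a_P.
\end{equation}

The function $Y_k$ solves $\LL Y_k+4^{k+1}Y_k=0$ in $\{\beta_k<b\}$. We apply \eqref{moser} on the dyadic cubes of generation $k$ which meet $\{\beta_k\le3\cdot2^m\}$. Their doubles lie in $\{\beta_k\le2^{m+3}\}$. Using then \eqref{tail} and $b\ge2^{m+4}$, we find, if $U_k$ is not empty,
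\[
\int_{\{\beta_k\le3\cdot2^m\}}|\nabla Y_k|\lesssim2^k\int_{\{\beta_k\le2^{m+3}\}}|Y_k|\lesssim\int_{\{\beta_k>b\}}e^{-c\beta_k(w)}\,dw .
\]
By \eqref{beta}, $\sum_k\one_{\{\beta_k>b\}}e^{-c\beta_k}\lesssim e^{-c\max(b,\rho(\cdot,Q))}$, and the integral of this function is $\lesssim e^{-cb/2}$. Together with \eqref{near}, this shows that the left-hand side of \eqref{bad} is at most
\[
C\Big(C_1^{-1}\sum_{P\in S}a_P\Big)^{1/2}+Ce^{-cb/2},
\]
where $C$ and $c$ do not depend on $b$ or $C_1$. Taking $b$ and $C_1$ large in terms of $\eta$, we obtain \eqref{bad}.
\end{proof}

We turn to the implication from (ii) to (iv). Let $f\ge0$ be a bounded function on $D$ with bounded support, and let $\varphi\in C_c^\infty(D)$. We only consider dyadic cubes with $\ell(Q)\le1$ and $3Q\subset\{t>0\}$. Such a cube is called \emph{interior} if $3Q\subset\Omega\times\RR$; its dyadic subcubes are then interior too. Put
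\[
u_Q=\begin{cases}G(f\one_{3Q})&\text{if $Q$ is interior},\\ G_\Omega(f\one_{3Q})&\text{otherwise},\end{cases}
\qquad\quad B(Q)=|Q|\,\big(\inf_QMf\big)\,\av{\varphi}_{q',Q}.
\]
Note that $\av{f}_{3Q}\le\inf_QMf$, and that $u_Q-u_R$ is a local solution in $3R$ when $R\subset Q$.

\begin{lemma}\label{lem3}
Suppose (ii). There is $\eta>0$, depending only on $d$ and $\kappa$, for which the numbers $a_P$ of Lemma \ref{lem2} have the following property. Let $Q$ be an interior cube of generation less than $n$. Then there is a tree $S$ with top $Q$, made of cubes of generation less than $n$, whose set of leaves $\mathcal P$ satisfies
\begin{gather}
|Q|\lesssim\sum_{P\in S}a_P+\sum_{R\in\mathcal P,\ \ell(R)=2^{-n}}|R|,\label{prog}\\
\sum_{R\in\mathcal P}\int_{R\cap D}|\partial(u_Q-u_R)|\,|\varphi|\lesssim B(Q)+\sum_{R\in\mathcal P}B(R).\label{cost}
\end{gather}
The constants do not depend on $f$, $\varphi$, $Q$ or $n$.
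\end{lemma}

\begin{proof}
If $f=0$ a.e.\ on $3Q$, we take for $S$ all the subcubes of generation less than $n$. Otherwise we translate and dilate so that $Q$ has centre $0$ and radius $\ell_0$, where $\ell_0$ is a power of $2$ that is fixed in Step 1 and depends only on $d$ and $\kappa$. We also normalize $\|f\one_{3Q}\|_1=1$. Write $X=X_Q$ in the new variables. Assertion (ii) is invariant under this change of variables. It gives
\begin{equation}\label{hyp}
\av{\one_D\partial h}_{q,P}\lesssim\ell(P)^{-2}\av{h}_{2P}
\end{equation}
whenever $\ell(P)\le\ell_0$, $2P\subset3Q$ and $\LL h=0$ in $2P$.

\emph{Step 1: contact points.} For $t>-1$ let
\[
\Psi(x,t)=C\int_{\RR^d}\Gamma\big((x,t),(y,-1)\big)(1+|y|^2)\,dy .
\]
Then $\LL\Psi=0$. By \eqref{gauss} we can choose $C$ so that $1+|x|^2\le\Psi\lesssim2+t+|x|^2$. Let $K$, depending only on $d$ and $\kappa$, be an upper bound for $2+\frac32\Psi(x,1)$ on $[-1,1]^d$, and fix $\ell_0>\sqrt{2K}$. By \eqref{X} there is a ball $\Theta\subset\RR^d\times\RR$ centred at $0$, whose radius depends only on $d$ and $\kappa$, such that
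\[
|\xi\cdot X+c|\le\tfrac12(1+|x|^2),\qquad|\xi\cdot\LL X|\le1\qquad\text{for }\theta=(\xi,c)\in\Theta.
\]
For $\theta\in\Theta$ consider the continuous function
\[
W_\theta=u_Q+\Psi-Kt-\xi\cdot X-c\qquad\text{on }\{t>-1\}.
\]
We have $W_\theta\ge\frac12(1+|x|^2)-Kt$. Since $\int u_Q(x,1)\,dx\le1$, there is $x\in[-1,1]^d$ with $u_Q(x,1)\le1$, and then $W_\theta(x,1)<0$. So the set $\{W_\theta\le0,\ t\le1\}$ is non-empty and compact, and it lies in $Q\cap\{t>0\}$. Choose in it a point $z_\theta=(x_\theta,t_\theta)$ with $t_\theta$ minimal, and let $Z=\{z_\theta:\theta\in\Theta\}$.

We have $W_\theta>0$ for $t<t_\theta$, $W_\theta(z_\theta)=0$ and $\LL W_\theta\ge-K-1$. Duhamel's formula therefore gives
\[
\int_{\RR^d}\Gamma\big(z_\theta,(y,s)\big)W_\theta(y,s)\,dy\le(K+1)(t_\theta-s),\qquad-1<s<t_\theta .
\]
By the lower bound in \eqref{gauss}, for every cube $P\subset\{t>-1\}$ and every $\lambda\ge1$,
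\begin{equation}\label{flat}
\av{W_\theta}_P\le C_\lambda\,\ell(P)^2\qquad\text{if }\ t_\theta\ge t_P+2\ell(P)^2\ \text{ and }\ \rho(z_\theta,z_P)\le\lambda\ell(P).
\end{equation}

\emph{Step 2: contact points do not concentrate.} Let $\nu(E)$ be the outer Lebesgue measure of $\{\theta\in\Theta:z_\theta\in E\}$. Then $\nu$ is subadditive and $\nu(Q)=|\Theta|\approx|Q|$. We claim that
\begin{equation}\label{nu}
\nu(R)\lesssim|R|\qquad\text{if $R\subset Q$ is dyadic and good for $X$.}
\end{equation}
This is clear if $\ell(R)>\frac14$. Otherwise suppose that $z_\theta,z_{\theta'}\in R$. Then $R^-\subset\{t>-1\}$, and \eqref{flat} applies to $P=R^-$ with $\lambda=3$, for both $\theta$ and $\theta'$. Subtracting, we get
\[
\av{(\xi-\xi')\cdot X+c-c'}_{R^-}\lesssim\ell(R)^2.
\]
By \eqref{good}, $|\xi-\xi'|\lesssim\ell(R)$. Moreover $|c-c'+(\xi-\xi')\cdot\overline X|\lesssim\ell(R)^2$, where $\overline X$ is the mean value of $X$ on $R^-$. For fixed $\theta'$ these two inequalities confine $\theta$ to a set of measure $\lesssim\ell(R)^{d+2}$. This proves \eqref{nu}.

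\emph{Step 3: contact points in the future.} Estimate \eqref{flat} only concerns the past of $z_\theta$, so we need contact points later than a given cube. Let $\Lambda\ge64$ be a power of $2$. We say that a dyadic cube $R\subset Q$ is \emph{linked} if either $\Lambda\ell(R)>\frac12$, or there is $\theta\in\Theta$ with
\begin{equation}\label{link}
t_\theta\ge t_R+18\ell(R)^2,\qquad\rho(z_\theta,z_R)\le\Lambda\ell(R).
\end{equation}
Let $\mathcal E$ be the family of dyadic cubes $R\subset Q$ which meet $Z$ and are not linked. We claim that
\begin{equation}\label{exc}
\sum_{R\in\mathcal E}|R|\lesssim\Lambda^{-2}|Q|,
\end{equation}
with a constant independent of $\Lambda$.

For $R\in\mathcal E$ let $\widehat R\subset Q$ be its ancestor of radius $\Lambda\ell(R)/4$. Suppose that $R,R'\in\mathcal E$ and $\widehat R=\widehat{R'}$. A point $z_\theta\in R'$ satisfies the second condition in \eqref{link} for $R$, so it violates the first. Hence $t_{R'}<t_R+19\ell(R)^2$. By symmetry, the cubes of $\mathcal E$ with a given $\widehat R$ lie in a time interval of length $\lesssim\ell(R)^2$, and their total measure is $\lesssim\Lambda^{-2}|\widehat R|$.

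Next, every point of $\widehat R^+=\widehat R+(0,4\ell(\widehat R)^2)$ satisfies both conditions in \eqref{link}. So $\widehat R^+$ does not meet $Z$, whereas $\widehat R$ does. On $\frac12\widehat R^+$ the distance to $Z$ therefore lies between $\frac12\ell(\widehat R)$ and $3\ell(\widehat R)$. It follows that the sets $\frac12\widehat R^+$, for distinct $\widehat R$, have bounded overlap. They are contained in $3Q$. Hence the sum of $|\widehat R|$ over the distinct $\widehat R$ is $\lesssim|Q|$, and \eqref{exc} follows.

\emph{Step 4: the tree.} Let $S$ consist of the dyadic cubes $P\subset Q$ such that $P$ and all its ancestors in $Q$ have generation less than $n$, meet $Z$ and are linked. This is a tree with top $Q$. Every leaf has generation $n$, or is disjoint from $Z$, or belongs to $\mathcal E$.

Let $\mathcal B$ be the family of maximal bad cubes of $S$. A cube $R\in\mathcal B$ either equals $Q$ or has a good parent. A leaf $R$ that is not contained in a cube of $\mathcal B$ has a good parent. In all these cases $\nu(R)\lesssim|R|$, by \eqref{nu}. Using \eqref{bad} and \eqref{exc}, we obtain
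\begin{align*}
|Q|\lesssim\nu(Q)&\lesssim\sum_{R\in\mathcal B}|R|+\sum_{R\in\mathcal E}|R|+\sum_{R\in\mathcal P\text{ of generation }n}|R|\\
&\lesssim(\eta+\Lambda^{-2})|Q|+\sum_{P\in S}a_P+\sum_{R\in\mathcal P\text{ of generation }n}|R| .
\end{align*}
The constants here depend only on $d$ and $\kappa$. We now fix $\eta$ small and $\Lambda$ large, and \eqref{prog} follows.

\emph{Step 5: the time derivative.} Let
\[
H=\big(|\partial X|+|\partial\Psi|\,\one_{\{t>-1/2\}}\big)\one_{Q\cap D}.
\]
We apply \eqref{hyp} to $X$ on $Q$, and to $\Psi$ on a bounded number of cubes of radius $\frac14$ which cover $Q\cap\{t>-\frac12\}$ and are centred in this set. This gives $\av{H}_{q,Q}\lesssim1$.

Let $R$ be a leaf and $P$ its parent, which is linked. If $\Lambda\ell(P)>\frac12$, put $h_R=u_Q-u_R$. Then $\av{h_R}_{3R}\lesssim1\lesssim\ell(R)^2$ by \eqref{L1}. Otherwise let $\theta=(\xi,c)$ satisfy \eqref{link} for $P$. Then $3R\subset3P\subset\{t>-\frac12\}$, and \eqref{flat} applies to the cube $3P$. Put
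\[
h_R=u_Q-u_R+\Psi-\xi\cdot X-c-Kt_R=W_\theta-u_R+K(t-t_R).
\]
The first expression shows that $\LL h_R=0$ in $3R$. The second is estimated by \eqref{flat} and \eqref{L1}. In both cases we have found a solution $h_R$ in $3R$ with
\[
\av{h_R}_{3R}\lesssim\ell(R)^2\big(1+\av{f}_{3R}\big),\qquad|\partial(u_Q-u_R)|\lesssim|\partial h_R|+H\ \text{ on }R\cap D.
\]
By \eqref{hyp} and H\"older's inequality, the left-hand side of \eqref{cost} is
\[
\lesssim|Q|\av{\varphi}_{q',Q}+\sum_{R\in\mathcal P}|R|\big(1+\av{f}_{3R}\big)\av{\varphi}_{q',R}.
\]
Since $\sum_{R\in\mathcal P}|R|\av{\varphi}_{q',R}\le|Q|\av{\varphi}_{q',Q}$ and $\av{f}_{3Q}\approx1$, this proves \eqref{cost}.
\end{proof}

We now iterate this lemma. With the supremum taken over dyadic cubes, put
\begin{equation}\label{MM}
\mathcal M(f,\varphi)(z)=\sup_{Q\ni z}\big(\inf_QMf\big)\av{\varphi}_{q',Q},\qquad\text{so that}\quad\mathcal M(f,\varphi)\le Mf\cdot M_{q'}\varphi\ \text{ a.e.}
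\end{equation}

\begin{proposition}\label{prop}
Suppose (ii). For every bounded $f$ on $D$ with bounded support and every $\varphi\in C_c^\infty(D)$,
\begin{equation}\label{main}
\Big|\int_DG_\Omega f\;\partial\varphi\Big|\lesssim\int_{\RR^{d+1}}\mathcal M(f,\varphi).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $f\ge0$. Let $u=G_\Omega f$. The maximal dyadic cubes with $\ell(Q)\le1$ and $3Q\subset\{t>0\}$ form a partition of $\{t>0\}$. Let $\mathcal T$ be the finite set of those which meet ${\rm supp}\,\varphi$.

If $Q\in\mathcal T$, then $t\lesssim\ell(Q)^2$ on $2Q$: by maximality if $\ell(Q)<1$, and because $\tau<\infty$ if $\ell(Q)=1$. The Gaussian upper bound then gives $\int_{2Q}\Gamma_\Omega(z,w)\,dz\lesssim\ell(Q)^2e^{-\rho(w,z_Q)/\ell(Q)}$, and so $\av{u}_{2Q}\lesssim\ell(Q)^2\inf_QMf$. The same bound holds for $u_Q$ by \eqref{L1}. Since $u-u_Q$ is a local solution in $3Q$, assertion (ii) yields
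\begin{equation}\label{top}
\int_{Q\cap D}|\partial(u-u_Q)|\,|\varphi|\lesssim B(Q),\qquad Q\in\mathcal T.
\end{equation}

Take $n$ larger than the generations of the cubes in $\mathcal T$, and so large that $3R\subset D$ for every dyadic cube $R$ of generation $n$ meeting ${\rm supp}\,\varphi$. Let $\mathcal R$ be the set of these cubes $R$. Starting from $\mathcal T$, we subdivide each cube $Q$ of generation less than $n$ as follows. If $Q$ is interior, we use the leaves given by Lemma \ref{lem3}. If it is not, we use its children; then \eqref{cost} holds too, directly by (ii) and \eqref{L1}. We discard the cubes which miss ${\rm supp}\,\varphi$ and repeat. The process ends with $\mathcal R$. Let $\mathcal S$ be the family of all the cubes that were kept, including those of $\mathcal T$ and $\mathcal R$.

We claim that, for every dyadic $Q_0$ with $\ell(Q_0)\le1$,
\begin{equation}\label{sparse}
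\sum_{Q\in\mathcal S,\ Q\subset Q_0}|Q|\lesssim|Q_0|,
\end{equation}
uniformly in $n$. The cubes of generation $n$ are disjoint. If $Q\in\mathcal S$ is not interior, then $3Q$ meets $\partial\Omega\times\RR$. By \eqref{por}, such cubes of radius $2^{-j}\ell(Q_0)$ in $Q_0$ have total measure $\lesssim2^{-j\alpha}|Q_0|$. For the remaining cubes we add up \eqref{prog}. Trees with different tops have no cube in common and no leaf in common, so the sum is $\lesssim\sum_{P\subset Q_0}a_P+|Q_0|$. By \eqref{carl} this proves \eqref{sparse}.

Apply \eqref{sparse} to the maximal cubes of $\mathcal S$ with $B(Q)>\lambda|Q|$ and integrate in $\lambda>0$. This gives $\sum_{Q\in\mathcal S}B(Q)\lesssim\int\mathcal M(f,\varphi)$. Each $R\in\mathcal R$ is the end of a chain $Q_0\supset Q_1\supset\dots\supset Q_j=R$ of successive subdivisions, with $Q_0\in\mathcal T$, and
\[
u-u_R=(u-u_{Q_0})+\sum_{i<j}(u_{Q_i}-u_{Q_{i+1}}).
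\]
Summing \eqref{top} and \eqref{cost}, we obtain
\begin{equation}\label{sum}
\sum_{R\in\mathcal R}\int_R|\partial(u-u_R)|\,|\varphi|\lesssim\sum_{Q\in\mathcal S}B(Q)\lesssim\int\mathcal M(f,\varphi).
\end{equation}

It remains to let $n\to\infty$ in
\[
\int_Du\,\partial\varphi=\sum_{R\in\mathcal R}\int_R(u-u_R)\,\partial\varphi+\sum_{R\in\mathcal R}\int_Ru_R\,\partial\varphi .
\]
By \eqref{L1} the last sum is $O(4^{-n}\|f\|_1\|\partial\varphi\|_\infty)$. In the first sum we integrate by parts in $t$ on each $R$. The volume terms are bounded by \eqref{sum}. The boundary terms containing $u$ cancel, because $u\varphi$ is continuous. Since $\int u_R(x,t)\,dx\le\|f\one_{3R}\|_1$ for every $t$, the boundary terms containing $u_R$ add up to at most $2\sum_R\|f\one_{3R}\|_1\sup_R|\varphi|$. As $n\to\infty$, the upper limit of this quantity is $\lesssim\int f|\varphi|$. Finally $f|\varphi|\le\mathcal M(f,\varphi)$ a.e., by Lebesgue's differentiation theorem.
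\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose (i), and let $h$ be a local solution in $2Q$. By Lemma \ref{lem1},
\[
\|\partial h\|_{L^q(Q\cap D)}\le C\sum_i|c_i|\,|R_i|^{1/q}\lesssim|Q|^{1/q}\ell(Q)^{-2}\av{h}_{2Q},
\]
which is (ii).

Suppose (ii). The operator $M$ is bounded on $L^{q,1}$, and $M_{q'}$ maps $L^{q'}$ to $L^{q',\infty}$. By \eqref{main} and \eqref{MM},
\[
\Big|\int_DG_\Omega f\;\partial\varphi\Big|\lesssim\|Mf\|_{L^{q,1}}\|M_{q'}\varphi\|_{L^{q',\infty}}\lesssim\|f\|_{L^{q,1}}\|\varphi\|_{L^{q'}} .
\]
Bounded functions with bounded support are dense in $L^{q,1}(D)$, so (iv) follows. Clearly (iv) implies (i).

For $w\in D\setminus2Q$ the function $\Gamma_\Omega(\cdot,w)$ is a local solution in $2Q$, and $\av{\Gamma_\Omega(\cdot,w)}_{2Q}\lesssim\ell(Q)^{-d}$. Hence (ii) implies (iii). Conversely, suppose (iii). By Lemma \ref{lem1}, a local solution $h$ in $2Q$ equals $G_\Omega f$ on $Q\cap D$, where $f$ vanishes on $\frac54Q$ and $\|f\|_1\lesssim\ell(Q)^d\av{h}_{2Q}$. Cover $Q$ by a bounded number of cubes $Q'$ of radius $\ell(Q)/8$ centred in $Q$. They are admissible and $2Q'\subset\frac54Q$. Minkowski's inequality gives $\av{\partial G_\Omega f}_{q,Q'}\lesssim\ell(Q)^{-d-2}\|f\|_1$, and (ii) follows.
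\end{proof}

\begin{remark}
There are two classical cases in which (ii) holds for every $q$, for different reasons. If $A$ does not depend on $t$, the time derivative of a solution is a solution. If $\Omega=\RR^d$ and $A$ does not depend on $x$, the space derivatives of a solution are solutions. The usual proofs of maximal regularity in these cases start from the Fourier transform in the variable which is absent from $A$. The proof above needs no such symmetry.
\end{remark}

\section{$L^p(L^r)$-estimates}

Theorem \ref{thm2} follows from Proposition \ref{prop} by the standard arguments for sparse bounds; for the weak type estimate compare \cite{CCDO}.

\begin{proof}[Proof of Theorem \ref{thm2}]
The operator $M$ is dominated by the composition of the Hardy--Littlewood maximal operators in $t$ and in $x$. By the Fefferman--Stein inequality it is bounded on $L^p(\RR,L^r(\RR^d))$ for all $p,r\in(1,\infty)$. If $p,r<q$, then $p',r'>q'$, so $M_{q'}$ is bounded on $L^{p'}(\RR,L^{r'}(\RR^d))$. By \eqref{main} and \eqref{MM},
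\[
\Big|\int_DG_\Omega f\;\partial\varphi\Big|\lesssim\|f\|_{L^p(0,\tau,L^r(\Omega))}\|\varphi\|_{L^{p'}(0,\tau,L^{r'}(\Omega))}.
\]
Maximal regularity follows by density and duality.

Now let $f$ be bounded with bounded support, $\|f\|_1=1$, and put $g=\partial G_\Omega f$. Fix $s\in(1,q)$. By approximation in $L^{s'}$, the inequality $|\int g\varphi|\lesssim\int\mathcal M(f,\varphi)$ extends to all $\varphi\in L^{s'}(D)$. Let $\lambda>0$ and $E=\{|g|>\lambda\}$. This set has finite measure, which we may assume to be positive. If $C_2$ is a large constant, then $E'=E\cap\{Mf\le C_2/|E|\}$ satisfies $|E'|\ge|E|/2$. Take $\varphi=\one_{E'}\,\overline g/|g|$. Only cubes which meet $E'$ contribute to $\mathcal M(f,\varphi)$, so
\[
\lambda|E|\lesssim\big\|\min(Mf,C_2/|E|)\big\|_s\,\|M_{q'}\varphi\|_{s'}\lesssim|E|^{-1/s'}|E|^{1/s'}=1 .
\]
For the first factor we used the weak type $(1,1)$ of $M$.
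\end{proof}

\section{Failure of the $L^2(L^2)$-estimate at the endpoint}

In this section $d=1$ and subscripts denote partial derivatives. We prescribe a solution $X$ and compute the coefficient from it. Assertion (ii) will follow from a Morrey condition on the measure $X_t^2\,dx\,dt$, whereas maximal regularity requires a trace inequality for this measure. The gap between conditions of these two kinds is familiar for Schr\"odinger operators \cite{Fef}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\mathcal C_0$ consist of the cube with centre $(0,\frac12)$ and radius $\frac12$. We obtain $\mathcal C_{j+1}$ by replacing each $P\in\mathcal C_j$ with the two cubes $P^\pm$ of radius $\ell(P)/2$ centred at $(0,t_P\pm\ell(P)^2/2)$. The cubes $\frac43P^\pm$ are disjoint and contained in $P$. Hence all the shells $\frac43P\setminus P$, for $P\in\bigcup_j\mathcal C_j$, are pairwise disjoint. The family $\mathcal C_j$ has $2^j$ members, of radius $2^{-j-1}$. Let $\mathcal C_n'$ be the translate of $\mathcal C_n$ by $(10n,0)$.

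Fix a non-zero real $\phi^0\in C_c^\infty((-1,1)^2)$ and a small $\delta>0$. Put
\[
\phi(x,t)=\delta\sum_{n\ge1}\sum_{P\in\mathcal C_n'}\ell(P)^2\,\phi^0\Big(\frac{x-x_P}{\ell(P)},\frac{t-t_P}{\ell(P)^2}\Big),\qquad
X=x+\phi_x,\qquad a=\frac{1+\phi_t}{1+\phi_{xx}}.
\]
The sum is locally finite and its terms have disjoint supports. So $a$ is smooth and $|a-1|\lesssim\delta$. Since $aX_x=1+\phi_t$, we have $\LL X=0$. The function $\phi_x$ is $C\delta$-Lipschitz for $\rho$. Hence $\Phi(x,t)=(X(x,t),t)$ is a diffeomorphism which is bi-Lipschitz for $\rho$ with constant $1+O(\delta)$. It maps each cube of $\mathcal C_n'$ onto itself. For a smooth function $v(y,t)$ the chain rule gives
\begin{equation}\label{chain}
\LL(v\circ\Phi)=(v_t-\tilde av_{yy})\circ\Phi,\qquad\partial(v\circ\Phi)=v_t\circ\Phi+(v_y\circ\Phi)X_t,
\end{equation}
where $\tilde a\circ\Phi=aX_x^2=1+O(\delta)$.

For $P\in\mathcal C_n'$ we have $\int_PX_t^2\approx\delta^22^{-n}$, and $|X_t|\lesssim2^n$ on $P$. A cube $Q$ with $\ell(Q)\le1$ meets at most one of the families $\mathcal C_n'$. If $\ell(Q)\ge2^{-n}$, it meets $O(2^n\ell(Q))$ of its cubes. If $\ell(Q)<2^{-n}$, then $\int_QX_t^2\lesssim4^n\ell(Q)^3$. In both cases $\int_QX_t^2\lesssim\ell(Q)$, that is,
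\begin{equation}\label{morrey}
\av{X_t}_{2,Q}\lesssim\ell(Q)^{-1}.
\end{equation}

Let $Q$ be admissible and let $h=v\circ\Phi$ be a local solution in $2Q$. It is smooth. By \eqref{chain}, $g=v_y$ solves $g_t=(\tilde ag_y)_y$, and $g\circ\Phi=h_x/X_x$. The inequalities of Moser and Caccioppoli, for $g$ and then for $h$, give
\[
\sup_{Q}|g\circ\Phi|+\ell(Q)\av{g_y\circ\Phi}_{2,Q}\lesssim\av{h_x}_{2,\frac32Q}\lesssim\ell(Q)^{-1}\av{h}_{2Q}.
\]
Since $\partial h=(\tilde ag_y)\circ\Phi+(g\circ\Phi)X_t$, this and \eqref{morrey} prove (ii) with $q=2$. By Theorem \ref{thm1}, all four assertions hold.

For $P\in\bigcup_j\mathcal C_j$ let $\chi_P\in C_c^\infty(\frac43P)$ be a standard cut-off equal to $1$ on $P$. Define $v^n\in C_c^\infty(D)$ by
\[
v^n(y+10n,t)=y\sum_{j=0}^n\sum_{P\in\mathcal C_j}\chi_P(y,t).
\]
For $P\in\mathcal C_j$ the functions $(y\chi_P)_t$ and $(y\chi_P)_{yy}$ are $O(2^j)$. They vanish outside the shell $\frac43P\setminus P$, which has measure $O(8^{-j})$. As the shells are disjoint,
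\[
\|v^n_t\|_2^2+\|v^n_{yy}\|_2^2\lesssim\sum_{j=0}^n2^j\,4^j\,8^{-j}=n+1 .
\]
So $u^n=v^n\circ\Phi\in C_c^\infty(D)$ satisfies $\|\LL u^n\|_2\lesssim\sqrt{n+1}$, by \eqref{chain}. On the cubes of $\mathcal C_n'$ we have $v^n=(n+1)(y-10n)$, and hence $\partial u^n=(n+1)X_t$. Therefore $\|\partial u^n\|_2\gtrsim\delta(n+1)$, and $\partial G_\Omega$ is not bounded on $L^2(D)$. By the closed graph theorem there is $f\in L^2(D)$ for which the solution of \eqref{P} has $\partial u\notin L^2(D)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AO} M. Achache and E.M. Ouhabaz, Lions' maximal regularity problem with $H^{1/2}$-regularity in time. J. Differential Equations 266 (2019).
\bibitem{ADF} W. Arendt, D. Dier and S. Fackler, J.L. Lions' problem on maximal regularity. Arch. Math. 109 (2017).
\bibitem{Ar} D.G. Aronson, Non-negative solutions of linear parabolic equations. Ann. Scuola Norm. Sup. Pisa 22 (1968).
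\bibitem{ACDH} P. Auscher, T. Coulhon, X.T. Duong and S. Hofmann, Riesz transform on manifolds and heat kernel regularity. Ann. Sci. \'Ecole Norm. Sup. 37 (2004).
\bibitem{AE} P. Auscher and M. Egert, On non-autonomous maximal regularity for elliptic operators in divergence form. Arch. Math. 107 (2016).
\bibitem{AEN} P. Auscher, M. Egert and K. Nystr\"om, $L^2$ well-posedness of boundary value problems for parabolic systems with measurable coefficients. J. Eur. Math. Soc. 22 (2020).
\bibitem{AHLT} P. Auscher, S. Hofmann, J.L. Lewis and P. Tchamitchian, Extrapolation of Carleson measures and the analyticity of Kato's square-root operators. Acta Math. 187 (2001).
\bibitem{AT} P. Auscher and P. Tchamitchian, Square root problem for divergence operators and related topics. Ast\'erisque 249 (1998).
\bibitem{BEK} K. Baadi, M. Egert and B.W. Kosmala, $L^p$ bounds for parabolic Riesz transforms with rough coefficients: the case $1<p\le2$. arXiv:2607.05181.
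\bibitem{BMV} S. Bechtel, C. Mooney and M. Veraar, Counterexamples to maximal regularity for operators in divergence form. arXiv:2401.05550.
\bibitem{BFP} F. Bernicot, D. Frey and S. Petermichl, Sharp weighted norm estimates beyond Calder\'on--Zygmund theory. Anal. PDE 9 (2016).
\bibitem{Caf} L.A. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations. Ann. of Math. 130 (1989).
\bibitem{CCDO} J.M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, A sparse domination principle for rough singular integrals. Anal. PDE 10 (2017).
\bibitem{Dan} D. Daners, Heat kernel estimates for operators with boundary conditions. Math. Nachr. 217 (2000).
\bibitem{DJ} G. David and J.L. Journ\'e, A boundedness criterion for generalized Calder\'on--Zygmund operators. Ann. of Math. 120 (1984).
\bibitem{dS} L. de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine. Rend. Sem. Mat. Univ. Padova 34 (1964).
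\bibitem{Dier} D. Dier, Non-autonomous maximal regularity for forms of bounded variation. J. Math. Anal. Appl. 425 (2015).
\bibitem{DZ} D. Dier and R. Zacher, Non-autonomous maximal regularity in Hilbert spaces. J. Evol. Equ. 17 (2017).
\bibitem{Fa1} S. Fackler, J.-L. Lions' problem concerning maximal regularity of equations governed by non-autonomous forms. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).
\bibitem{Fa2} S. Fackler, Nonautonomous maximal $L^p$-regularity under fractional Sobolev regularity in time. Anal. PDE 11 (2018).
\bibitem{Fef} C. Fefferman, The uncertainty principle. Bull. Amer. Math. Soc. 9 (1983).
\bibitem{HO} B.H. Haak and E.M. Ouhabaz, Maximal regularity for non-autonomous evolution equations. Math. Ann. 363 (2015).
\bibitem{Kry} N.V. Krylov, Parabolic and elliptic equations with VMO coefficients. Comm. Partial Differential Equations 32 (2007).
\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov and N.N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type. Amer. Math. Soc., 1968.
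\bibitem{Lions} J.L. Lions, \'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites. Springer, 1961.
\bibitem{Mos} J. Moser, A Harnack inequality for parabolic differential equations. Comm. Pure Appl. Math. 17 (1964).
\bibitem{Nie} L. Niebel, Lions' maximal regularity problem for divergence-form differential operators: failure at the $\frac12$-H\"older endpoint. arXiv:2608.11194.
\bibitem{Ouh} E.M. Ouhabaz, The square root of a parabolic operator. J. Fourier Anal. Appl. 27 (2021).
\bibitem{OS} E.M. Ouhabaz and C. Spina, Maximal regularity for non-autonomous Schr\"odinger type equations. J. Differential Equations 248 (2010).
\bibitem{OZ} H. Owhadi and L. Zhang, Homogenization of parabolic equations with a continuum of space and time scales. SIAM J. Numer. Anal. 46 (2007).
\bibitem{Shen} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators. Ann. Inst. Fourier 55 (2005).
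\bibitem{Tso} K. Tso, On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations. Comm. Partial Differential Equations 10 (1985).
\end{thebibliography}

\end{document}
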